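\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin=2.7cm,hmargin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\E{\mathbb E}
\newcommand\p{\mathbb P}
\newcommand\W{\mathcal W}
\newcommand\U{\mathcal U}
\newcommand\HH{\mathcal H}
\newcommand\LL{\mathcal L}
\newcommand\F{\mathcal F}
\newcommand\e{\varepsilon}
\newcommand\dd{\,{\rm d}}
\newcommand\jp[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Assumption}{Assumption}
\renewcommand\theAssumption{\Alph{Assumption}}

\begin{document}

\title[A short proof for a stochastic non-local transport equation]{A short proof of existence and blow-up for a stochastic transport equation with non-local velocity}
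\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alonso-Or\'an, Miao and Tang on existence, uniqueness and the blow-up criterion for pathwise $H^s(\R)$ solutions, $s>3$, of the stochastic C\'ordoba--C\'ordoba--Fontelos equation. A single Lyapunov function, the $H^2$ energy plus the logarithm of the $H^s$ energy, yields the maximal solution and its blow-up criterion together. Neither the Kato--Ponce estimate, nor the Burkholder--Davis--Gundy inequality, nor Kolmogorov's continuity theorem is needed. We then give brief proofs of their results on strong noise, linear noise and exiting times, and correct two points in the original statements.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The C\'ordoba--C\'ordoba--Fontelos (CCF) equation $u_t+(\HH u)u_x=0$, in which $\HH$ is the Hilbert transform, is a one-dimensional model for active scalars. Its smooth solutions can break down in finite time \cite{CCF,SV}. Alonso-Or\'an, Miao and Tang \cite{AMT} studied the random perturbation
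\begin{equation}\label{SCCF}
{\rm d}u+(\HH u)u_x\dd t=h(t,u)\dd\W,\qquad u(0)=u_0,\qquad x\in\R.
\end{equation}
Their main theorem, on which the others rest, provides a unique maximal solution in $H^s$, $s>3$, which can only break down if $\|u_x\|_{L^\infty}+\|\HH u_x\|_{L^\infty}$ becomes unbounded.

The proof in \cite{AMT}, which builds on \cite{LLT}, uses the Kato--Ponce and Friedrichs commutator estimates, the Burkholder--Davis--Gundy inequality and Kolmogorov's theorem. It then splits the data according to their size, quotes an extension procedure to reach the maximal time, and derives the criterion from a second top-order estimate. The most economical treatment we know is the abstract theory of Tang and Wang \cite{TW}, which avoids the splitting. There the criterion is first obtained in a Hilbert norm and refined separately, and the commutator bounds remain as hypotheses to be checked. For the CCF equation with pseudo-differential noise, see \cite{AGMT}.

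Our purpose is to prove this theorem from two elementary energy estimates and the maximal inequality for supermartingales. The whole proof is contained in Sections \ref{sec:prelim} and \ref{sec:local}. Afterwards we treat the other three theorems of \cite{AMT}.

\subsection{Notations, definitions and hypotheses}

Functions of $x$ are real-valued, and $\jp\xi=(1+\xi^2)^{1/2}$. We fix a stochastic basis $(\Omega,\F,\p,\{\F_t\}_{t\ge0},\W)$ satisfying the usual conditions, where $\W$ is a cylindrical Wiener process on a separable Hilbert space $\U$. The letter $W$ stands for a real Brownian motion. We write $\|\cdot\|_r$ and $(\cdot,\cdot)_r$ for the norm and inner product of $H^r=H^r(\R)$, and also $\|\cdot\|_r$ for the Hilbert--Schmidt norm of $\LL_2(\U;H^r)$. As in \cite{AMT}, $\HH$ has symbol $i\sgn\xi$, so that $\Lambda=-\HH\partial_x$ has symbol $|\xi|$. We set $\inf\emptyset=\infty$ and
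\[
B(u)=(\HH u)u_x,\qquad m(u)=\|u_x\|_{L^\infty}+\|\HH u_x\|_{L^\infty}.
\]
Throughout, \emph{$s>3$ and $u_0$ is an $\F_0$-measurable $H^s$-valued random variable with $\E\|u_0\|_s^2<\infty$.}

\begin{Definition}[Pathwise solutions]
A local pathwise solution to \eqref{SCCF} is a pair $(u,\tau)$, with $\tau>0$ a stopping time and $u$ a predictable $H^s$-valued process, such that almost surely $u(\cdot\wedge\tau)\in C([0,\infty);H^s)$ and
\[
u(t\wedge\tau)=u_0-\int_0^{t\wedge\tau}B(u)\dd t'+\int_0^{t\wedge\tau}h(t',u)\dd\W,\qquad t\ge0.
\]
A pair $(u,\tau^*)$ is a maximal pathwise solution if there are local solutions $(u,\tau_n)$ with $\tau_n\uparrow\tau^*$ and $\sup_{t\le\tau_n}\|u(t)\|_s\ge n$ on $\{\tau^*<\infty\}$. It is global if $\tau^*=\infty$ almost surely.
\end{Definition}

\begin{Assumption}\label{A}
For $r\in\{2,s\}$, the map $h:[0,\infty)\times H^r\to\LL_2(\U;H^r)$ is continuous, $\sup_t\|h(t,0)\|_r<\infty$, and for every $N$ there is a constant $q(N)$ such that
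\[
\|h(t,u)-h(t,v)\|_r\le q(N)\|u-v\|_r\qquad\text{if }t\ge0\text{ and }\|u\|_r,\|v\|_r\le N.
\]
\end{Assumption}

\begin{Assumption}\label{B}
There is a non-decreasing $f:[0,\infty)\to[0,\infty)$ such that, for $r\in\{2,s\}$,
\[
\|h(t,u)\|_r\le f(m(u))(1+\|u\|_r),\qquad t\ge0,\ u\in H^r.
\]
\end{Assumption}

Assumption 1 of \cite{AMT} asks for these properties at every index $r>3/2$.

For a noise $h\dd\W=\alpha(t,u)\dd W$, we say that \emph{the Lyapunov condition holds in $H^r$} if there are $K_1>0$ and $V\in C^2([0,\infty))$, with $V(0)=0$, $V'>0$, $V''\le0$ and $V(\infty)=\infty$, such that for all $t\ge0$ and $u\in H^{r+1}$,
\begin{equation}\label{Lyap}
V'(\|u\|_r^2)\left\{\|\alpha(t,u)\|_r^2-2(B(u),u)_r\right\}+2V''(\|u\|_r^2)\,(\alpha(t,u),u)_r^2\le K_1.
\end{equation}

\begin{Definition}[Strong stability of the exiting time]
The $R$-exiting time of a solution $u$ is $\inf\{t\ge0:\|u(t)\|_s>R\}$. It is strongly stable if, whenever initial data $u_{0,n}\in L^2(\Omega;H^s)$ converge to $u_0$ in every $H^{s'}$ with $s'<s$ almost surely, the $R$-exiting times of the corresponding solutions converge to it almost surely.
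\end{Definition}

\subsection{Main results and remarks}

The four theorems below correspond, in order, to Theorems 1.1--1.4 of \cite{AMT}.

\begin{Theorem}\label{T1}
Let Assumptions \ref{A} and \ref{B} hold. Then any two local pathwise solutions to \eqref{SCCF} agree as long as both exist, and there is a unique maximal pathwise solution $(u,\tau^*)$. The times $\tau_n$ can be chosen so that $u(\cdot\wedge\tau_n)\in L^2(\Omega;C([0,\infty);H^s))$. Moreover,
\begin{equation}\label{criterion}
\limsup_{t\to\tau^*}\|u(t)\|_s=\limsup_{t\to\tau^*}\left(\|u_x(t)\|_{L^\infty}+\|\HH u_x(t)\|_{L^\infty}\right)=\infty\qquad\text{a.s. on }\{\tau^*<\infty\}.
\end{equation}
\end{Theorem}

\begin{Remark}
By \eqref{criterion}, $\|u\|_s$ and $m(u)$ have the same explosion time, which is what is proved in \cite{AMT}. The criterion is displayed there as an equality of two indicator functions, with no restriction to $\{\tau^*<\infty\}$. On $\{\tau^*=\infty\}$ that equality can fail; see Appendix \ref{app}.
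\end{Remark}

\begin{Remark}
Three choices make the proof short.
\begin{itemize}
\item We cut off the equation in $m(u)$, the quantity that appears in \eqref{criterion}. The truncated solutions then fit together into the maximal solution, and \eqref{criterion} holds by construction. Such a cut-off normally calls for the Kato--Ponce estimate. We use instead the Lyapunov function
\[
\|u\|_2^2+\log(1+\|u\|_s^2).
\]
Integration by parts shows that $m(u)$ controls the growth of the first term. Young's inequality shows that the first term controls the growth of the second.
\item We only seek bounds in probability. The uniform estimate, the convergence and the uniqueness each reduce to a bound on a drift.
\item One Fourier inequality, for the weights $\min\{\jp\xi^r,L\}$, serves for the top-order estimate, for differences of solutions and for continuity in time.
\end{itemize}
The general outline (truncate, regularize, converge in a weaker norm, prove continuity of the top norm) is that of \cite{LLT,AMT,TW}. Cut-offs in a Lipschitz norm are used in \cite{GV}, and sharp Fourier truncation in \cite{FMRR}, among many others. Lyapunov bounds in probability go back to Khasminskii \cite{Kh}, and are applied with a logarithm to Galerkin systems in \cite{BMX}. A mollifier version of the limit taken in Subsection \ref{sub:global} appears in \cite{CG}.
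\end{Remark}

\begin{Theorem}[Strong noise]\label{T2}
Let $h\dd\W=\alpha(t,u)\dd W$ satisfy Assumption \ref{A}. Suppose that either
\begin{enumerate}
\item[(i)] the Lyapunov condition holds in $H^s$, or
\item[(ii)] the Lyapunov condition holds in $H^{s-1}$ and Assumption \ref{B} is satisfied.
\end{enumerate}
Then \eqref{SCCF} has a unique maximal pathwise solution, and it is global.
\end{Theorem}

\begin{Remark}
Assumption 2 of \cite{AMT} contains Assumption \ref{A}. It also imposes, for every $s>5/2$, the inequality \eqref{Lyap} with $r=s-1$, with $-2(B(u),u)_r$ replaced by an upper bound and with a smaller right-hand side. It therefore implies (i). Case (ii) is for noises where that inequality is only known at the given $s$. The proof in \cite{AMT} needs the growth bound as well, since it appeals to \eqref{criterion}.
\end{Remark}

\begin{Theorem}[Linear noise]\label{T3}
Let $h\dd\W=b(t)u\dd W$, where $b\ge0$ is continuous and $b^2<b^*$ for a constant $b^*$. Let $0<K<1$. Suppose that, almost surely, $u_0$ attains a global maximum at a point $x_0$ with $\Lambda u_0(x_0)>b^*/K$. Then $\p\{\tau^*<\infty\}>0$ and
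\begin{equation}\label{blowup}
\p\{\tau^*<\infty\}=\p\Big\{\limsup_{t\to\tau^*}\sup_{x\in\R}\Lambda u(t,x)=\infty\Big\}\ge\p\Big\{e^{\int_0^tb\dd W}>K\ \text{for all }t\Big\}.
\end{equation}
\end{Theorem}

\begin{Remark}
The last probability in \eqref{blowup} is asserted in \cite{AMT} to be positive. Since $\int_0^tb\dd W$ is a Brownian motion run with the clock $\int_0^tb^2\dd t'$, this is true exactly when $\int_0^\infty b^2\dd t<\infty$. It fails for $b\equiv1$. Theorem \ref{T3} gives blow-up with positive probability in every case.
\end{Remark}

\begin{Theorem}[Exiting times]\label{T4}
Let Assumptions \ref{A} and \ref{B} hold and let $h(t,0)=0$. Then, for every $R>0$, the $R$-exiting time of the zero solution is not strongly stable.
\end{Theorem}

\begin{Remark}
Under stronger hypotheses, Theorem 1.4 of \cite{AMT} states that either this conclusion holds for all large $R$, or the solution map is not uniformly continuous. Theorem \ref{T4} shows that the first alternative always occurs, for a reason that lies in the definition of strong stability. We make no claim about the second alternative.
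\end{Remark}

\subsection*{Plan of the paper}
Section \ref{sec:prelim} contains three lemmas. Theorem \ref{T1} is proved in Section \ref{sec:local}, and Theorems \ref{T2}, \ref{T3} and \ref{T4} in Sections \ref{sec:strong}, \ref{sec:linear} and \ref{sec:exit}. The appendix is not used in the proofs.

\section{Preliminaries}\label{sec:prelim}

Recall that $H^r$ is an algebra for $r\ge1$ and that $\HH$ is an isometry of $H^r$. The Cauchy--Schwarz inequality gives $\|\xi\widehat u\|_{L^1}\lesssim\|u\|_2$, so the seminorm $m$ satisfies $m(u)\lesssim\|u\|_2$.

\begin{Lemma}\label{L:weight}
Let $r\ge2$, $1\le L\le\infty$, and let $A$ be the Fourier multiplier with symbol $\mu(\xi)=\min\{\jp\xi^r,L\}$. If $a,w\in H^r$ and $Aw\in H^1$, then
\[
|(A(aw_x),Aw)_0|\le C\left(\|a\|_2\|w\|_r+\|a\|_r\|w\|_2\right)\|w\|_r,
\]
where $C$ depends only on $r$.
\end{Lemma}

\begin{proof}
By the mean value theorem,
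\[
|\mu(\xi)-\mu(\eta)|\le|\jp\xi^r-\jp\eta^r|\lesssim|\xi-\eta|\left(\jp{\xi-\eta}^{r-1}+\jp\eta^{r-1}\right).
\]
Hence the Fourier transform of $A(aw_x)-aAw_x$ is bounded by a multiple of
\[
\int|\mu(\xi)-\mu(\eta)|\,|\widehat a(\xi-\eta)|\,|\eta\widehat w(\eta)|\dd\eta\lesssim\left(\jp\xi^r|\widehat a|\right)*|\xi\widehat w|+|\xi\widehat a|*\left(\jp\xi^r|\widehat w|\right).
\]
Young's inequality yields $\|A(aw_x)-aAw_x\|_0\lesssim\|a\|_r\|w\|_2+\|a\|_2\|w\|_r$. It remains to note that $\|Aw\|_0\le\|w\|_r$, that $(aAw_x,Aw)_0=-\frac12\int a_x(Aw)^2\dd x$, and that $\|a_x\|_{L^\infty}\lesssim\|a\|_2$.
\end{proof}

With $L=\infty$ we obtain in particular
\begin{align}
|(B(u),u)_s|&\lesssim\|u\|_2\|u\|_s^2,&&u\in H^{s+1},\label{top}\\
|(aw_x,w)_2|&\lesssim\|a\|_2\|w\|_2^2,&&a\in H^2,\ w\in H^3.\label{low}
\end{align}

\begin{Lemma}\label{L:H2}
If $u\in H^3$ and $j\in\{0,1,2\}$, then $|(\partial_x^jB(u),\partial_x^ju)_0|\le\frac32m(u)\|\partial_x^ju\|_0^2$. Consequently,
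\[
|(B(u),u)_2|\le\tfrac32m(u)\|u\|_2^2.
\]
\end{Lemma}

\begin{proof}
Put $a=\HH u$. After integration by parts, the three inner products equal
\[
-\frac12\int a_xu^2\dd x,\qquad\frac12\int a_xu_x^2\dd x,\qquad\frac32\int a_xu_{xx}^2\dd x+\int u_xa_{xx}u_{xx}\dd x.
\]
Since $\|a_{xx}\|_0=\|u_{xx}\|_0$, the first claim follows. For the second, use $\jp\xi^4=1+2\xi^2+\xi^4$.
\end{proof}

Besides It\^o's formula in Hilbert spaces, we use two standard facts (see \cite[Chapters 4 and 7]{DZ}).
\begin{itemize}
\item A stochastic differential equation in a separable Hilbert space has a unique solution up to the explosion of its norm, provided its coefficients are continuous, and are bounded and Lipschitz on bounded sets uniformly in time.
\item If $\int_0^T\|Z_n\|_{\LL_2}^2\dd t\to0$ in probability, then $\int_0^\cdot Z_n\dd\W\to0$ uniformly on $[0,T]$ in probability.
\end{itemize}
For a real It\^o process $X$, the notation ${\rm d}X\preceq g\dd t$ means that the drift of $X$ is at most $g$. It places no condition on the local martingale part.

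\begin{Lemma}\label{L:max}
Let $\sigma$ be a stopping time and $c,\delta\ge0$ constants. Suppose that $X\ge0$ and ${\rm d}X\preceq c(X+\delta)\dd t$ on $[0,\sigma]$, and that $\E X(0)<\infty$. Then, for $T,\lambda>0$,
\[
\p\Big\{\sup_{t\le T\wedge\sigma}X(t)\ge\lambda\Big\}\le\frac{e^{cT}(\E X(0)+\delta)}{\lambda}.
\]
\end{Lemma}

\begin{proof}
The process $e^{-ct}(X(t)+\delta)$, stopped at $\sigma$, is a non-negative local supermartingale, hence a supermartingale. Apply the maximal inequality to it.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec:local}

Assumption \ref{A} is in force throughout this section. Assumption \ref{B} enters only through Proposition \ref{P:bound}.

\subsection{Approximation scheme and uniform estimates}

Given a Lipschitz function $\chi:[0,\infty)\to[0,1]$, possibly $\chi\equiv1$, put
\[
F(u)=\chi(m(u))B(u),\qquad G(t,u)=\chi(m(u))h(t,u),
\]
and consider the cut-off problem
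\begin{equation}\label{cut}
{\rm d}u=-F(u)\dd t+G(t,u)\dd\W,\qquad u(0)=u_0.
\end{equation}

\begin{Lemma}\label{L:coef}
For every $N$ there is a constant $C_N$, independent of $t$, such that
\begin{align}
\|F(u)-F(v)\|_1+\|G(t,u)-G(t,v)\|_2&\le C_N\|u-v\|_2&&\text{if }\|u\|_2,\|v\|_2\le N,\label{lip}\\
\|F(u)\|_{s-1}+\|G(t,u)\|_s&\le C_N&&\text{if }\|u\|_s\le N,\label{bdd}\\
|(F(u)-F(v),u-v)_2|&\le C_N\|u-v\|_2^2&&\text{if }\|u\|_s,\|v\|_s\le N.\label{mono}
\end{align}
\end{Lemma}

\begin{proof}
The function $\chi\circ m$ is bounded and Lipschitz on $H^2$. So \eqref{lip} and \eqref{bdd} follow from the algebra property and Assumption \ref{A}. For \eqref{mono}, put $w=u-v$ and write
\[
F(u)-F(v)=\big[\chi(m(u))-\chi(m(v))\big]B(v)+\chi(m(u))(\HH w)v_x+\chi(m(u))(\HH u)w_x.
\]
As $\|v\|_3\le N$, the first two terms have $H^2$ norm at most $C_N\|w\|_2$. The third is handled by \eqref{low}.
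\end{proof}

For $n\ge2$, let $P_n$ be the projection onto the frequencies $\jp\xi\le n$. We approximate \eqref{cut} by
\begin{equation}\label{approx}
{\rm d}u_n=-P_nF(u_n)\dd t+P_nG(t,u_n)\dd\W,\qquad u_n(0)=P_nu_0.
\end{equation}
All Sobolev norms are equivalent on the Hilbert space $P_nL^2$. By \eqref{lip} and \eqref{bdd}, problem \eqref{approx} therefore has a unique solution in $P_nL^2$ up to explosion. Let $\zeta_{n,N}=\inf\{t:\|u_n(t)\|_s\ge N\}$. The only a priori information we shall need is
\begin{equation}\label{tight}
p_T(N):=\sup_n\p\{\zeta_{n,N}\le T\}\longrightarrow0\quad\text{as }N\to\infty,\qquad\text{for every }T>0.
\end{equation}
Note that \eqref{tight} rules out the explosion of $u_n$.

\begin{Proposition}\label{P:bound}
If Assumption \ref{B} holds and $\chi$ has compact support, then \eqref{tight} holds.
\end{Proposition}

\begin{proof}
By It\^o's formula, the drift of $\|u_n\|_r^2$ is
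\[
-2(F(u_n),u_n)_r+\|P_nG(t,u_n)\|_r^2.
\]
It vanishes unless $m(u_n)$ lies in the support of $\chi$. We combine Assumption \ref{B} with Lemma \ref{L:H2} for $r=2$, and with \eqref{top} for $r=s$. This gives, with $C$ independent of $n$,
\[
{\rm d}\|u_n\|_2^2\preceq C(1+\|u_n\|_2^2)\dd t,\qquad{\rm d}\|u_n\|_s^2\preceq C(1+\|u_n\|_2)(1+\|u_n\|_s^2)\dd t.
\]
Since the logarithm is increasing and concave, $X=\|u_n\|_2^2+\log(1+\|u_n\|_s^2)$ satisfies ${\rm d}X\preceq3C(X+1)\dd t$. Lemma \ref{L:max} with $\sigma=\zeta_{n,N}$ yields
\[
p_T(N)\le\frac{e^{3CT}(2\E\|u_0\|_s^2+1)}{\log(1+N^2)}.\qedhere
\]
\end{proof}

\subsection{Convergence of approximate solutions}

\begin{Lemma}\label{L:conv}
Suppose that \eqref{tight} holds. Then there is a continuous adapted $H^2$-valued process $u$ which solves \eqref{cut} as an identity in $H^1$, and $\sup_{t\le T}\|u(t)\|_s<\infty$ almost surely for every $T$.
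\end{Lemma}

\begin{proof}
Let $k\ge n$ and $w=u_n-u_k$. We have $\|(1-P_n)g\|_2\le n^{2-r}\|g\|_r$ for $r\ge2$. By \eqref{bdd}, on $[0,\zeta_{n,N}\wedge\zeta_{k,N}]$ we can thus write
\[
{\rm d}w=-\big[F(u_n)-F(u_k)+\rho\big]\dd t+\big[G(t,u_n)-G(t,u_k)+\rho'\big]\dd\W,\qquad\|\rho\|_2+\|\rho'\|_2\le C_Nn^{3-s}.
\]
It\^o's formula, \eqref{lip} and \eqref{mono} give on this interval
\begin{equation}\label{diff}
{\rm d}\|w\|_2^2\preceq C_N\left(\|w\|_2^2+n^{6-2s}\right)\dd t.
\end{equation}
Also $\E\|w(0)\|_2^2\le n^{4-2s}\E\|u_0\|_s^2$. By Lemma \ref{L:max}, for $\e>0$,
\[
\p\Big\{\sup_{t\le T}\|u_n-u_k\|_2\ge\e\Big\}\le2p_T(N)+C_{N,T}\,\e^{-2}n^{6-2s}.
\]
Letting $n\to\infty$ and then $N\to\infty$, we see that $\{u_n\}$ is Cauchy in probability in $C([0,T];H^2)$. Hence a subsequence converges almost surely, in $C([0,T];H^2)$ for every $T$, to an adapted process $u$.

Along this subsequence, \eqref{lip} and dominated convergence show that, almost surely, $P_nF(u_n)\to F(u)$ in $L^1(0,T;H^1)$ and $P_nG(\cdot,u_n)\to G(\cdot,u)$ in $L^2(0,T;\LL_2(\U;H^2))$. So $u$ solves \eqref{cut}. Finally, the $H^s$ norm is lower semicontinuous on $H^2$, and Fatou's lemma gives $\p\{\sup_{t\le T}\|u\|_s>N\}\le p_T(N)$.
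\end{proof}

\subsection{Global pathwise solution to the cut-off problem}\label{sub:global}

\begin{Proposition}\label{P:global}
If \eqref{tight} holds, then \eqref{cut} has a global solution with paths in $C([0,\infty);H^s)$.
\end{Proposition}

\begin{proof}
Take $u$ from Lemma \ref{L:conv}. It is predictable in $H^s$, being the pointwise limit of the continuous processes $P_nu$. Its paths are continuous in $H^2$ and locally bounded in $H^s$, hence weakly continuous in $H^s$. It is therefore enough to show that $t\mapsto\|u(t)\|_s$ is continuous.

For $L\in\N$, let $A_L$ be the bounded multiplier with symbol $\min\{\jp\xi^s,L\}$. It\^o's formula in $L^2$ gives
\[
\|A_Lu(t)\|_0^2-M_L(t)=\|A_Lu_0\|_0^2+\int_0^t\left[\|A_LG\|_0^2-2(A_LF,A_Lu)_0\right]\dd t',
\]
where $F,G$ are evaluated along $u$ and $M_L=2\int_0^\cdot(A_Lu,A_LG\dd\W)_0$. By Lemma \ref{L:weight} and \eqref{bdd}, the integrand is bounded on $[0,T]$ by a finite random constant independent of $L$.

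Let $L\to\infty$. Then $\|A_Lu(t)\|_0\to\|u(t)\|_s$ for every $t$. By dominated convergence in the stochastic integral, $M_L$ tends to the continuous local martingale $M=2\int_0^\cdot(u,G\dd\W)_s$, uniformly on $[0,T]$ in probability, and so almost surely along a subsequence. Thus $\|u\|_s^2-M$ is almost surely Lipschitz on $[0,T]$, and $\|u\|_s$ is continuous.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{T1}}\label{sub:end}
\hfill

\textit{Step 1: Uniqueness.} Let $(u,\tau)$ and $(v,\tau')$ solve \eqref{SCCF} with the same initial value; here the stopping times are allowed to vanish. Stop at $\tau\wedge\tau'$, or earlier if one of the two $H^s$ norms reaches $N$. As in \eqref{diff}, now with $\chi\equiv1$ and no error terms,
\[
{\rm d}\|u-v\|_2^2\preceq C_N\|u-v\|_2^2\dd t.
\]
Lemma \ref{L:max} with $\delta=0$, followed by $N\to\infty$, shows that $u=v$ up to $\tau\wedge\tau'$.

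Two maximal solutions therefore agree before the smaller of their lifespans. The lifespans are equal, since otherwise one solution would be unbounded in $H^s$ on an interval where the other is bounded.

\textit{Step 2: Existence and blow-up criterion.} For $R\in\N$, take $\chi(y)=\min\{1,(R+1-y)_+\}$. Propositions \ref{P:bound} and \ref{P:global} provide a global solution $u^R$ to \eqref{cut}. It solves \eqref{SCCF} up to
\[
\sigma_R=\inf\{t\ge0:m(u^R(t))\ge R\}.
\]
By Step 1, $u^R=u^{R+1}$ up to $\sigma_R\wedge\sigma_{R+1}$, and hence $\sigma_R\le\sigma_{R+1}$. Define $\tau^*=\lim_R\sigma_R$, and set $u=u^R$ on $[0,\sigma_R]$ and $u=0$ at all remaining times. We have $\tau^*>0$, because $\sigma_R>0$ as soon as $R>m(u_0)$.

On $\{\tau^*<\infty\}$ we have $R\le m(u(\sigma_R))<\infty$ for all $R$. So the sequence $\sigma_R$ is not eventually constant, that is, $\sigma_R<\tau^*$ for all $R$. As $m(u)\lesssim\|u\|_s$, this proves \eqref{criterion}.

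Finally, put
\[
\tau_n=\inf\{t\in[0,\tau^*):\|u(t)\|_s\ge\|u_0\|_s+n\}.
\]
By continuity and \eqref{criterion}, we have $0<\tau_n\uparrow\tau^*$, with $\tau_n<\tau^*$ and $\|u(\tau_n)\|_s\ge n$ on $\{\tau^*<\infty\}$. Thus each $(u,\tau_n)$ is a local solution and $(u,\tau^*)$ is maximal. Since $\sup_t\|u(t\wedge\tau_n)\|_s\le\|u_0\|_s+n\in L^2(\Omega)$, the theorem is proved.\qed

\section{Proof of Theorem \ref{T2}}\label{sec:strong}

In case (i), take $\chi\equiv1$ in \eqref{approx}. We have $(P_n\alpha,u_n)_s=(\alpha,u_n)_s$ and $\|P_n\alpha\|_s\le\|\alpha\|_s$. So It\^o's formula and \eqref{Lyap} give
\[
{\rm d}V(\|u_n\|_s^2)\preceq K_1\dd t.
\]
By concavity, $\E V(\|u_n(0)\|_s^2)\le V'(0)\E\|u_0\|_s^2$. Lemma \ref{L:max}, with $c=1$ and $\delta=K_1$, yields $p_T(N)\le C_T/V(N^2)$. Hence \eqref{tight} holds, and Proposition \ref{P:global} gives a global solution to \eqref{SCCF}. Uniqueness is Step 1 of Subsection \ref{sub:end}.

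In case (ii), let $(u,\tau^*)$ be given by Theorem \ref{T1}. Since $B(u)\in H^{s-1}$, It\^o's formula applies in $H^{s-1}$ and gives ${\rm d}V(\|u\|_{s-1}^2)\preceq K_1\dd t$ on each $[0,\tau_n]$. By Lemma \ref{L:max},
\[
\p\Big\{\sup_{t\le T\wedge\tau_n}\|u\|_{s-1}\ge N\Big\}\le\frac{C_T}{V(N^2)}
\]
uniformly in $n$. Thus $m(u)\lesssim\|u\|_{s-1}$ is almost surely bounded on $[0,T\wedge\tau^*)$, and \eqref{criterion} forces $\tau^*>T$ for every $T$.\qed

\section{Proof of Theorem \ref{T3}}\label{sec:linear}

\subsection{An inequality for $\Lambda$}

At a critical point of $\theta$, the next inequality follows from an identity of Silvestre and Vicol \cite[Proposition 3.5]{SV}. We need it at every point. Our proof writes a Fourier kernel as an integral of squares, a device used for related expressions by Bauer, Kolev and Preston \cite{BKP}.

\begin{Lemma}\label{L:SV}
For $\theta\in H^s$ we have, everywhere on $\R$,
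\[
(\HH\theta)\Lambda\theta_x-\Lambda B(\theta)\ge\tfrac12\left[(\Lambda\theta)^2-\theta_x^2\right].
\]
\end{Lemma}

\begin{proof}
Fix $x$ and write $\theta(x+y)=\int g(\xi)e^{iy\xi}\dd\xi$. Then $g(-\xi)=\overline{g(\xi)}$ and $\jp\xi^2g\in L^1$. At $x$, the left-hand side equals
\[
\iint(|\xi+\eta|-|\eta|)\,\eta\sgn(\xi)\,g(\xi)g(\eta)\dd\xi\dd\eta.
\]
After symmetrization in $(\xi,\eta)$, the kernel is $\xi\eta$ when $\xi\eta>0$, and $\min\{\xi^2,\eta^2\}$ when $\xi\eta<0$. Put $\gamma=\int_0^\infty\xi g\dd\xi$. Since $\min\{\xi^2,\eta^2\}=\int_0^{|\xi|\wedge|\eta|}2r\dd r$, the double integral is
\[
2\operatorname{Re}(\gamma^2)+4\int_0^\infty r\,\Big|\int_r^\infty g\dd\xi\Big|^2\dd r\ge2\operatorname{Re}(\gamma^2).
\]
We conclude because $\Lambda\theta(x)=2\operatorname{Re}\gamma$ and $\theta_x(x)=-2\operatorname{Im}\gamma$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{T3}}
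\hfill

\textit{Step 1: The equation without noise.} Let $(\theta,T^*)$ be the maximal solution for $h=0$ with initial value $u_0$. By construction it is $\F_0$-measurable. Since $s>3$, both $\theta_x$ and $\Lambda\theta$ are $C^1$ in $(t,x)$. Along any trajectory $\dot z=\HH\theta(t,z)$, the quantities $p=\theta_x(t,z)$ and $\lambda=\Lambda\theta(t,z)$ satisfy, by the equation and Lemma \ref{L:SV},
\begin{equation}\label{ode}
\dot p=\lambda p,\qquad\dot\lambda\ge\tfrac12(\lambda^2-p^2).
\end{equation}
On the trajectory from $x_0$ we have $p\equiv0$ and $\dot\lambda\ge\lambda^2/2$. Hence
\begin{equation}\label{life}
T^*\le2/\Lambda u_0(x_0)<2K/b^*.
\end{equation}
Suppose that $\Lambda\theta$ were bounded above on $[0,T^*)\times\R$. Then \eqref{ode} would bound $|p|$, and next $\lambda$ from below, uniformly over all trajectories. This contradicts \eqref{criterion}. So $\limsup_{t\to T^*}\sup_x\Lambda\theta=\infty$.

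\textit{Step 2: A time change.} We use a change of variables that is known for homogeneous non-linearities \cite{Lo}. Set
\[
I(t)=\int_0^tb\dd W,\qquad\beta(t)=e^{I(t)-\frac12\int_0^tb^2\dd t'},\qquad\Gamma(t)=\int_0^t\beta\dd t'.
\]
Since ${\rm d}\beta=b\beta\dd W$ and $B$ is quadratic, $\beta(t)\theta(\Gamma(t))$ solves \eqref{SCCF} as long as $\Gamma(t)<T^*$. Its norm blows up if $\Gamma$ reaches $T^*$ in finite time. By uniqueness,
\[
u(t)=\beta(t)\theta(\Gamma(t)),\qquad\{\tau^*<\infty\}=\{\Gamma(\infty)>T^*\}.
\]
On this event, $\limsup_{t\to\tau^*}\sup_x\Lambda u=\infty$ by Step 1. On $\{\Gamma(\infty)<T^*\}$ the function $\Lambda u$ stays bounded, because the non-negative martingale $\beta$ has bounded paths. If $e^{I(t)}>K$ for all $t$, then $\beta(t)\ge Ke^{-b^*t/2}$, so that $\Gamma(\infty)\ge2K/b^*>T^*$ by \eqref{life}. It remains to show that
\begin{equation}\label{atom}
\p\{\Gamma(\infty)=T^*\}=0,\qquad\p\{\Gamma(\infty)>T^*\}>0.
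\end{equation}

\textit{Step 3: Proof of \eqref{atom}.} If $b\equiv0$, then $\Gamma(\infty)=\infty$ and we are done. Otherwise choose $t_0$ such that the Gaussian variable $Z=I(t_0)$ is non-degenerate. Write
\[
I(t)=g(t)Z+Y(t),\qquad g(t)=\E[I(t)Z]/\E Z^2.
\]
Then $0\le g\le1$, $g=1$ on $[t_0,\infty)$, and $Z$ is independent of $(Y,\F_0)$. Given $Y$, the quantity $\Gamma(\infty)$ is a function of $Z$ that is either identically infinite, or finite, strictly increasing and unbounded. As $T^*$ is finite and $\F_0$-measurable, \eqref{atom} follows by conditioning on $(Y,\F_0)$.\qed

\section{Proof of Theorem \ref{T4}}\label{sec:exit}

The solution with zero initial value is zero, so its $R$-exiting time is infinite. Choose deterministic $u_{0,n}$ with Fourier support in $\{n\le|\xi|\le n+1\}$ and $\|u_{0,n}\|_s=2R$. Then $\|u_{0,n}\|_{s'}\le2Rn^{s'-s}\to0$ for every $s'<s$, while all the corresponding $R$-exiting times are $0$.\qed

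\appendix
\section{The blow-up criterion at infinite time}\label{app}

We show that, with positive probability, a solution may exist for all time with $m(u)$ bounded and $\|u\|_s$ unbounded.

Let $\|\psi\|_0=1$ with $\widehat\psi$ supported in $[-1,1]$. For $0<\e<1$, put $\kappa(t)=\e e^{-2t}$ and $\phi(t,x)=\kappa^{1/2}\psi(\kappa x)$. Take $u_0=0$ and
\[
h\dd\W=u\dd W_1+\phi\dd W_2,
\]
with independent Brownian motions $W_1,W_2$. Assumptions \ref{A} and \ref{B} hold at every index, $\|\phi\|_0=1$ and $\|\phi_x\|_1^2\le2\kappa^2$.

Let $\sigma=\inf\{t<\tau^*:m(u)\ge1/12\}$, $Y=\|u_x\|_1^2$, $Z=Y+\kappa^2$ and $\rho=Y/Z\in[0,1]$. On $[0,\sigma]$, Lemma \ref{L:H2} gives ${\rm d}Z\preceq(\frac54Y-2\kappa^2)\dd t$. The quadratic variation of $Z$ grows at rate at least $4Y^2$. Therefore
\[
{\rm d}Z^{1/4}\preceq\tfrac14Z^{1/4}\left[\tfrac54\rho-2(1-\rho)-\tfrac32\rho^2\right]\dd t,
\]
and the bracket is negative for $\rho\in[0,1]$. Since $m(u)\lesssim Y^{1/2}$, Lemma \ref{L:max} with $c=0$ yields $\p\{\sigma<\infty\}\le C\e^{1/2}$. This is less than $1$ for small $\e$.

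On $\{\sigma=\infty\}$, the quantity $m(u)$ is bounded and $\tau^*=\infty$. By Lemma \ref{L:H2}, $X=\|u\|_0^2$ has drift at least $1$ there. So $X(t)\ge t+M(t)$, where $M$ is a continuous local martingale with ${\rm d}\langle M\rangle\le4(X^2+X)\dd t$. On paths where $X$ is bounded, we would have $\langle M\rangle_t=O(t)$, hence $M(t)/t\to0$ and $X(t)\to\infty$, a contradiction. Thus $\limsup_{t\to\infty}\|u(t)\|_s=\infty$ almost surely on $\{\sigma=\infty\}$.

\end{document}
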